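\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Two-Outcome Bell Locality of Werner States]
{Werner States in Dimension Three and Higher \\
Satisfy Every Two-Outcome Bell Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Werner state of local dimension $d \geq 3$, including the noiseless antisymmetric state, has a local hidden variable model for all two-outcome measurements. The model is explicit and does not depend on the number of settings. Thus, a Werner state can violate a two-outcome Bell inequality only when $d = 2$. For projective measurements with any number of outcomes, we show that locality persists slightly beyond Werner's visibility $1 - 1/d$.
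\end{abstract}

\maketitle

\section{Main Result}

Entanglement is necessary for the violation of a Bell inequality, but it is not sufficient. The standard examples are the \emph{Werner states}~\cite{Wer89}, the states on $\C^d \otimes \C^d$ that commute with $U \otimes U$ for every unitary $U$. Write $S$ for the swap operator, and introduce the antisymmetric and symmetric states
$$
\alpha_d := \frac{\Id - S}{d(d-1)}
\quad\text{and}\quad
\sigma_d := \frac{\Id + S}{d(d+1)}.
$$
The Werner states fill the segment between these two points. We index them by the \emph{visibility} $\eta$:
$$
W_d(\eta) := \eta \, \alpha_d + (1 - \eta) \frac{\Id}{d^2}
\quad\text{for}\quad
-\frac{d-1}{d+1} \leq \eta \leq 1.
$$
The state $W_d(\eta)$ is entangled exactly when $\eta > 1/(d+1)$.

Which of these states violate a Bell inequality? When $d = 2$, the CHSH inequality is violated for $\eta > 1/\sqrt{2}$, and the threshold for two-outcome measurements is the reciprocal of the Grothendieck constant of order three~\cite{AGT06}. Problem~19 in the list of Open Quantum Problems~\cite{OQP19} asks for Bell inequalities that detect a wider range of Werner states than CHSH does. V\'ertesi~\cite{Ver08} found two-outcome inequalities that do so for qubits. For $d \geq 3$, no Werner state violates CHSH~\cite{Lou05}, and we know of no violation of any other Bell inequality. See~\cite{ADA14} for a survey.

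This note settles the question for two-outcome measurements. Such a measurement is a pair $\{E, \Id - E\}$, where the \emph{effect} $E$ satisfies $0 \preceq E \preceq \Id$. We say that a bipartite state $\rho$ is \emph{two-outcome local} if a single probability space carries $[0,1]$-valued random variables $a(E)$ and $b(F)$, indexed by all effects of the two parties, for which
\begin{equation} \label{eqn:local}
\begin{gathered}
\Expect a(E) = \trace \rho (E \otimes \Id), \qquad
\Expect b(F) = \trace \rho (\Id \otimes F), \\
\Expect [ a(E) \, b(F) ] = \trace \rho (E \otimes F).
\end{gathered}
\end{equation}
Given the shared sample point, Alice and Bob report their first outcomes independently, with probabilities $a(E)$ and $b(F)$. The relations~\eqref{eqn:local} then fix all four joint probabilities at their quantum values. Hence a two-outcome local state satisfies every Bell inequality with two outcomes per setting, whatever the number of settings and whether or not marginal terms are present.

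Earlier results for $d \geq 3$ restrict either the visibility or the number of settings. Werner~\cite{Wer89} constructed a model for projective measurements when $\eta \leq 1 - 1/d$. Barrett~\cite{Bar02} treated general measurements at lower visibility, and Zhang and Chen~\cite{ZC26} have recently reached $1 - 1/d$ for general measurements. The closest work is due to Nguyen and G\"uhne~\cite{NG20}, who obtained larger visibilities for two-outcome measurements. Their value for qutrits is $4(1 - \sqrt{2/3}) \approx 0.734$. In the other direction, Terhal, Doherty, and Schwab~\cite{TDS03} showed that every Werner state is local when the two parties have at most $d$ settings in total. Loubenets~\cite{Lou26} gives further bounds in terms of the number of settings, and Caban and Mohsin~\cite{CM26} study the CGLMP inequality for qutrits, which has two settings per party.

For two-outcome measurements, both restrictions can be removed.

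\begin{thm}[Two-Outcome Locality] \label{thm:main}
Assume that $d \geq 3$. Every Werner state on $\C^d \otimes \C^d$ is two-outcome local. In particular, the antisymmetric state $\alpha_d$ satisfies every two-outcome Bell inequality.
\end{thm}

The hypothesis on $d$ is necessary because $\alpha_2$ is the singlet. Section~\ref{sec:consequences} collects some consequences of Theorem~\ref{thm:main}, and Section~\ref{sec:proof} contains the proof.

A short argument shows why the earlier constructions cannot reach $\eta = 1$. In each of~\cite{Wer89,Bar02,NG20,ZC26}, one party applies the Born rule to a random density matrix $\tau$, so that $b(F) = \trace (\tau F)$. Since $\trace S(E \otimes F) = \trace (EF)$, unit vectors $u$ and $v$ satisfy
\begin{equation} \label{eqn:target}
\trace \alpha_d (uu^* \otimes vv^*) = \frac{1 - \abs{\ip{u}{v}}^2}{d(d-1)}.
\end{equation}
This probability vanishes when $u = v$. Therefore, a model of that type for $\alpha_d$ would have $a(uu^*) = 0$ almost surely on the event $\{\tau u \neq 0\}$, and so
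$$
\frac{1}{d} = \Expect a(uu^*) \leq \Prob\{ \tau u = 0 \}
\quad\text{for each unit vector $u$.}
$$
By Fubini's theorem, the right-hand side has average zero over the unit sphere, which is a contradiction. We must allow both parties to respond nonlinearly, and then arrange for the nonlinear terms to cancel.

We do not determine here whether a Werner state with $d \geq 3$ can violate a Bell inequality with three or more outcomes. We can show, however, that Werner's visibility is not the locality threshold for projective measurements.

\begin{thm}[Beyond Werner's Visibility] \label{thm:projective}
Assume that $d \geq 3$. The Werner state $W_d(\eta)$ has a local hidden variable model for all projective measurements whenever
$$
\eta \leq \left(1 - \frac{1}{d}\right) \left(1 + \frac{1}{1000 \, d}\right).
$$
\end{thm}

The gain is small, and we have not optimized it. Its interest is that $1 - 1/d$ is the exact steering threshold for projective measurements~\cite{WJD07}. The proof appears in Section~\ref{sec:extension}.

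\section{A Few Consequences} \label{sec:consequences}

We will use two elementary closure properties. First, a mixture of finitely many two-outcome local states is two-outcome local, because the choice of component can be added to the shared randomness. Second, if $\rho$ is two-outcome local and $V$ is an isometry, then $(V \otimes V) \rho (V \otimes V)^*$ is two-outcome local. Indeed, $V^* E V$ is an effect whenever $E$ is, so the parties may use the responses $a(V^* E V)$ and $b(V^* F V)$.

\subsection{A trace inequality}
Fix $d \geq 3$, a real $m \times n$ matrix $M$, and Hermitian contractions $A_1, \dots, A_m$ and $B_1, \dots, B_n$ on $\C^d$. Apply Theorem~\ref{thm:main} to the state $\alpha_d$ and the effects $E_i = (\Id + A_i)/2$ and $F_j = (\Id + B_j)/2$. The random variables $2a(E_i) - 1$ and $2b(F_j) - 1$ take values in $[-1,1]$, and their product has mean $\trace \alpha_d (A_i \otimes B_j)$. It follows that
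$$
\abs{ \sum_{i,j} M_{ij} \, \frac{\trace(A_i) \trace(B_j) - \trace(A_i B_j)}{d(d-1)} }
\leq \max_{x_i, y_j \in \{\pm 1\}} \sum_{i,j} M_{ij} \, x_i y_j.
$$
This is an inequality of Grothendieck type with constant one. Equality is attained with matrices of the form $\pm \Id$.

\subsection{Pairs of fermions}
Consider a Slater determinant of $N$ particles, that is, the normalized wedge product of $N$ orthonormal vectors. Its two-particle marginal is an isometric copy of $\alpha_N$. Therefore, every finite mixture of Slater determinants with $N \geq 3$ has a two-outcome local two-particle marginal. When $N = 2$, in contrast, a Slater determinant violates CHSH maximally.

\subsection{Hidden nonlocality}
Suppose that both parties project $\alpha_d$ onto the same two-dimensional subspace, as in Popescu's protocol~\cite{Pop95}. They succeed with probability $2/(d(d-1))$, and they are left with an exact singlet. Thus, $\alpha_3$ satisfies every two-outcome Bell inequality, although a local filter converts it into a singlet with probability $1/3$.

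\section{Proof of the Two-Outcome Locality Theorem} \label{sec:proof}

The essential case is that of rank-one projectors on a pair of qutrits. One party will respond with the positive or negative part of a polynomial, and the other with the indicator of the set where that part vanishes. For linear polynomials on the Bloch sphere, this pairing goes back to Kochen and Specker~\cite{KS67}, and it underlies the simulations of the singlet in~\cite{GG99,TB03,DLR05}. We need a quadratic polynomial, whose root is placed so that the quadratic part of the correlation disappears.

Let $\psi$ be uniformly distributed on the unit sphere of $\C^3$, and set
$$
X_u := \abs{\ip{u}{\psi}}^2
\quad\text{for each unit vector $u \in \C^3$.}
$$
The next fact is standard. It follows when we realize $\psi$ as a normalized complex Gaussian vector.

\begin{prop}[Coordinates of a Random Unit Vector] \label{prop:sphere}
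In any orthonormal basis, the squared moduli of the coordinates of $\psi$ have the joint distribution of $(1 - Y, \, YT, \, Y(1-T))$. Here, $Y$ has density $2y$ on $[0,1]$, and $T$ is uniform on $[0,1]$ and independent of $Y$. The three phases are uniform and independent of each other and of the moduli. In particular, $\Expect X_u = 1/3$ and $\Expect X_u^2 = 1/6$.
\end{prop}

In general, a truncated second moment of $X_u$ is a quadratic function of $\abs{\ip{u}{v}}^2$ when the truncation is based on $X_v$. At the level $2/5$, it is affine.

\begin{lemma}[Truncated Moments] \label{lem:moments}
Let $u, v \in \C^3$ be unit vectors. Write $s := 1 - \abs{\ip{u}{v}}^2$ and $\chi := \ind{X_v > 2/5}$. Then
$$
\Expect \chi = \frac{9}{25},
\qquad
\Expect [X_u \chi] = \frac{27}{125} - \frac{18}{125} \, s,
\qquad
\Expect [X_u^2 \chi] = \frac{171}{1250} - \frac{72}{625} \, s.
$$
\end{lemma}

\begin{proof}
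After changing the phase of $u$, we can write $u = \sqrt{1-s} \, v + \sqrt{s} \, w$ for a unit vector $w$ orthogonal to $v$. Apply Proposition~\ref{prop:sphere} in a basis that begins with $v$ and $w$. We obtain
$$
X_v = 1 - Y
\quad\text{and}\quad
X_u = \abs{ \sqrt{(1-s)(1-Y)} + \mathrm{e}^{\mathrm{i}\theta} \sqrt{s Y T} }^2,
$$
where $\theta$ is a uniform angle, independent of $(Y,T)$. For $p, q \geq 0$, the random variable $\vert \sqrt{p} + \mathrm{e}^{\mathrm{i}\theta} \sqrt{q} \vert^2$ has mean $p + q$ and second moment $p^2 + 4pq + q^2$. Since $\Expect T = 1/2$ and $\Expect T^2 = 1/3$,
\begin{align*}
\Expect[ X_u \mid Y ]
	&= (1 - Y) - s \left(1 - \tfrac{3}{2} Y\right), \\
\Expect[ X_u^2 \mid Y ]
	&= (1-s)^2 (1-Y)^2 + 2s(1-s) Y (1-Y) + \tfrac{1}{3} s^2 Y^2 \\
	&= (1-Y)^2 - 2s \left(1 - 3Y + 2Y^2\right) + s^2 \left(1 - 4Y + \tfrac{10}{3} Y^2\right).
\end{align*}
Now, $\chi = \ind{Y < 3/5}$, so the numbers $m_k := \Expect[ Y^k \chi ] = 2 (3/5)^{k+2} / (k+2)$ are
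$$
m_0 = \frac{9}{25}, \qquad m_1 = \frac{18}{125}, \qquad m_2 = \frac{81}{1250}.
$$
Multiply the conditional moments by $\chi$, and take expectations. The coefficient of $s^2$ is
$$
m_0 - 4 m_1 + \tfrac{10}{3} m_2 = \frac{45 - 72 + 27}{125} = 0.
$$
The other coefficients are
\begin{align*}
m_0 - m_1 &= \frac{27}{125}, &
m_0 - \tfrac{3}{2} m_1 &= \frac{18}{125}, \\
m_0 - 2m_1 + m_2 &= \frac{171}{1250}, &
2(m_0 - 3m_1 + 2m_2) &= \frac{72}{625}.
\end{align*}
These are the stated values.
\end{proof}

Introduce the polynomial
$$
h(x) := (5x - 2)(1 - x) = -5x^2 + 7x - 2.
$$
It is nonpositive on $[0, 2/5]$ and nonnegative on $[2/5, 1]$. On the unit interval, its minimum is $h(0) = -2$, and its maximum is $h(7/10) = 9/20$. Write $h_{\pm} := \max\{\pm h, 0\}$.

\begin{lemma}[The Correlation Identity] \label{lem:identity}
For all unit vectors $u, v \in \C^3$,
$$
\Expect \big[ h_+(X_u) \, \ind{X_v \leq 2/5} + h_-(X_u) \, \ind{X_v > 2/5} \big]
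	= \frac{54}{125} \left(1 - \abs{\ip{u}{v}}^2\right).
$$
Furthermore, $\Expect \abs{h(X_u)} = 179/250$.
\end{lemma}

\begin{proof}
With the notation of Lemma~\ref{lem:moments},
$$
\Expect[ h(X_u) \chi ]
	= -5 \Expect[ X_u^2 \chi ] + 7 \Expect[ X_u \chi ] - 2 \Expect \chi
	= \frac{27}{250} - \frac{54}{125} \, s.
$$
The special case $v = u$ shows that $\Expect h_+(X_u) = 27/250$. The first claim now follows from the pointwise identity
$$
h_+(X_u) (1 - \chi) + h_-(X_u) \chi = h_+(X_u) - h(X_u) \chi.
$$
For the second claim, Proposition~\ref{prop:sphere} gives $\Expect h(X_u) = -5/6 + 7/3 - 2 = -1/2$. Since $\abs{h} = 2h_+ - h$, we find that $\Expect \abs{h(X_u)} = 27/125 + 1/2 = 179/250$.
\end{proof}

The correlation in Lemma~\ref{lem:identity} is proportional to~\eqref{eqn:target}. It remains to scale it so that the responses and the weights are probabilities and the marginals are correct.

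\begin{lemma}[The Model for Rank-One Projectors] \label{lem:model}
There are $[0,1]$-valued random variables $a_u$ and $b_v$, indexed by the unit vectors of $\C^3$ and defined on one probability space, such that
$$
\Expect a_u = \Expect b_v = \frac{1}{3}
\quad\text{and}\quad
\Expect [a_u b_v] = \frac{1 - \abs{\ip{u}{v}}^2}{6}.
$$
\end{lemma}

\begin{proof}
Independently of $\psi$, draw a pair $(f, g)$ of functions on $[0,1]$ from the following table.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{Probability} & f(x) & g(x) \\ \hline
225/1296 & \frac{20}{9} \, h_+(x) & \ind{x \leq 2/5} \\
1000/1296 & \frac{1}{2} \, h_-(x) & \ind{x > 2/5} \\
2/1296 & 1 & 0 \\
69/1296 & 0 & 0
\end{array}
$$
The probabilities sum to one. All the functions take values in $[0,1]$ because $-2 \leq h \leq 9/20$. Next, toss an independent fair coin, which both parties see. On heads, set $a_u = f(X_u)$ and $b_v = g(X_v)$. On tails, set $a_u = g(X_u)$ and $b_v = f(X_v)$.

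Observe that $225 \cdot \frac{20}{9} = 1000 \cdot \frac{1}{2} = 500$. Therefore, Lemma~\ref{lem:identity} yields
$$
\Expect[ f(X_u) \, g(X_v) ]
	= \frac{500}{1296} \cdot \frac{54}{125} \left(1 - \abs{\ip{u}{v}}^2\right)
	= \frac{1 - \abs{\ip{u}{v}}^2}{6}.
$$
This expression is symmetric in $u$ and $v$, so it also equals $\Expect[a_u b_v]$. As for the marginals,
\begin{align*}
\Expect f(X_u) &= \frac{1}{1296} \left( 500 \cdot \frac{179}{250} + 2 \right) = \frac{360}{1296}, \\
\Expect g(X_u) &= \frac{1}{1296} \left( 225 \cdot \frac{16}{25} + 1000 \cdot \frac{9}{25} \right) = \frac{504}{1296}.
\end{align*}
The mean of each party's response is the average of these numbers, which is $432/1296 = 1/3$.
\end{proof}

The remaining steps rely on linearity and averaging.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the state $\alpha_3$. For the orthogonal projectors on $\C^3$, define
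$$
a(0) := 0, \qquad
a(uu^*) := a_u, \qquad
a(\Id - uu^*) := 1 - a_u, \qquad
a(\Id) := 1,
$$
and define $b$ in the same way from the variables $b_v$. These cases exhaust the projectors, and the definition does not depend on the phase of $u$. Both marginals of $\alpha_3$ equal $\Id/3$. Hence Lemma~\ref{lem:model} and~\eqref{eqn:target} show that~\eqref{eqn:local} holds when each of $E$ and $F$ is zero or a rank-one projector. The relations~\eqref{eqn:local} are preserved when we replace $(E, a(E))$ with $(\Id - E, 1 - a(E))$, and likewise for $F$. So they hold for all projectors.

For a general effect $E$, let $\Pi_t(E)$ be the spectral projector onto the eigenvalues that exceed $t$. Then $E = \int_0^1 \Pi_t(E) \, \mathrm{d}t$ expresses $E$ as a finite convex combination of projectors. Set
$$
a(E) := \int_0^1 a(\Pi_t(E)) \, \mathrm{d}t
\quad\text{and}\quad
b(F) := \int_0^1 b(\Pi_t(F)) \, \mathrm{d}t.
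$$
These variables lie in $[0,1]$, and~\eqref{eqn:local} extends to all effects by bilinearity. Thus, $\alpha_3$ is two-outcome local.

Now, let $d \geq 3$. The state $\alpha_d$ is the uniform mixture of the pure states $(e_i \otimes e_j - e_j \otimes e_i)/\sqrt{2}$ over the pairs $i < j$. We can choose a uniformly random pair by first choosing a uniformly random triple $J \subset \{1, \dots, d\}$ and then a uniformly random pair inside $J$. If $V_J : \C^3 \to \C^d$ denotes the coordinate isometry associated with $J$, this observation reads
$$
\alpha_d = \binom{d}{3}^{-1} \sum_{\abs{J} = 3} (V_J \otimes V_J) \, \alpha_3 \, (V_J \otimes V_J)^*.
$$
The closure properties from Section~\ref{sec:consequences} imply that $\alpha_d$ is two-outcome local.

Finally, Schur's lemma gives $\sigma_d = \Expect ( \varphi\varphi^* \otimes \varphi\varphi^* )$ for a uniformly random unit vector $\varphi \in \C^d$. So $\sigma_d$ is two-outcome local, with responses $a(E) = \varphi^* E \varphi$ and $b(F) = \varphi^* F \varphi$. Every Werner state is a mixture of $\alpha_d$ and $\sigma_d$, which completes the proof.
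\end{proof}

\section{A Partial Extension to More Outcomes} \label{sec:extension}

The responses $a_u$ need not sum to one over an orthonormal basis, so the model above does not apply to complete measurements. For Theorem~\ref{thm:projective}, we perturb Werner's model instead.

Every projective measurement is a coarse-graining of a measurement in an orthonormal basis, so it suffices to consider bases. If Alice uses the basis $(u_i)$ and Bob uses the basis $(v_j)$, the state $W_d(\eta)$ produces the probabilities
$$
P_\eta(i,j) := \eta \, \frac{1 - \abs{\ip{u_i}{v_j}}^2}{d(d-1)} + \frac{1 - \eta}{d^2}.
$$
A local model must write $P_\eta(i,j) = \Expect[ f_i g_j ]$, where $(f_i)$ and $(g_j)$ are random probability vectors on a fixed probability space, and each one depends only on its owner's basis. We require two known results.

\begin{prop}[Werner's Model~\cite{Wer89}] \label{prop:werner}
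Let $\psi$ be uniform on the unit sphere of $\C^d$. Let $f_i$ be the indicator that the index $i$ minimizes $\abs{\ip{u_i}{\psi}}$, and let $p_j := \abs{\ip{v_j}{\psi}}^2$. Then
$$
\Expect f_i = 1/d
\quad\text{and}\quad
\Expect[ f_i \, p_j ] = P_{\eta_\star}(i,j),
\quad\text{where $\eta_\star := 1 - 1/d$.}
$$
\end{prop}

\begin{prop}[Krivine's Rounding~\cite{Kri79}] \label{prop:krivine}
Let $K := \pi / (2 \log(1 + \sqrt{2})) < 1.79$. For each separable real Hilbert space, there are $[-1,1]$-valued random variables $\xi(x)$ and $\zeta(y)$, indexed by the unit ball and defined on one probability space, such that
$\ip{x}{y} = K \Expect[ \xi(x) \, \zeta(y) ]$.
\end{prop}

The use of Proposition~\ref{prop:krivine} to build local models follows Ac\'in, Gisin, and Toner~\cite{AGT06}. Here, we apply it only to an error term. We sharpen Bob's response by a factor $1 + \varepsilon$, remove its negative part, and cancel the resulting error at a cost of order $\varepsilon^{3/2}$.

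\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Adopt the notation of Proposition~\ref{prop:werner}, and set $\varepsilon := 1/(324 \, d)$. Define
$$
\ell_j := (1 + \varepsilon) p_j - \frac{\varepsilon}{d},
\qquad
n_j := \max\{ -\ell_j, 0 \},
\qquad
N := \sum\nolimits_k n_k,
\qquad
g_j := \frac{\ell_j + n_j}{1 + N}.
$$
Since $\sum_j \ell_j = 1$, the vector $(g_j)$ is a probability vector, and $g_j \leq (1 + \varepsilon) p_j$. Introduce the error $r_j := g_j - \ell_j = n_j - N g_j$. Proposition~\ref{prop:werner} implies that
\begin{equation} \label{eqn:first}
\Expect[ f_i g_j ] = P_{(1 + \varepsilon)\eta_\star}(i,j) + D_{ij}
\quad\text{where}\quad
D_{ij} := \Expect[ f_i r_j ].
\end{equation}
The variables $r_j$ are exchangeable and sum to zero, so each has mean zero. Together with $\sum_i f_i = 1$, this shows that every row and every column of $D$ sums to zero.

Let us bound the $L_2$ norm of the error. The density $(d-1)(1-x)^{d-2}$ of $p_k$ is at most $d$, and $n_k \leq \max\{\varepsilon/d - p_k, 0\}$. Hence
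$$
\norm{n_k}_2^2 \leq \frac{d}{3} \left( \frac{\varepsilon}{d} \right)^3 = \frac{\varepsilon^3}{3d^2}.
$$
When $k \neq j$, the ratio $p_j/(1 - p_k)$ is independent of $p_k$ and has the $\mathrm{Beta}(1, d-2)$ distribution. It follows that $\Expect[ p_j^2 \mid p_k ] \leq 2/(d(d-1)) \leq 3/d^2$. When $k = j$, we have $p_j \leq \varepsilon/d$ wherever $n_k \neq 0$. In both cases, $\norm{n_k p_j}_2 \leq (\sqrt{3}/d) \norm{n_k}_2$. Consequently,
$$
\norm{r_j}_2
	\leq \norm{n_j}_2 + (1 + \varepsilon) \sum\nolimits_k \norm{n_k p_j}_2
	\leq \left( \frac{1}{\sqrt{3}} + 1 + \varepsilon \right) \frac{\varepsilon^{3/2}}{d}
	\leq \frac{1.6 \, \varepsilon^{3/2}}{d}.
$$

Set $\gamma := 3 (\varepsilon/d)^{3/2}$. We have $\norm{f_i}_2 = d^{-1/2}$ and $1.6 K < 3$, so the functions $\sqrt{d} \, f_i$ and $K r_j / (\gamma \sqrt{d})$ lie in the unit ball of $L_2$ of the sphere. This Hilbert space does not depend on the bases. Proposition~\ref{prop:krivine} supplies $[-1,1]$-valued random variables $\xi_i$ and $\zeta_j$, depending only on Alice's basis and Bob's basis respectively, with
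$$
\Expect[ \xi_i \zeta_j ] = D_{ij} / \gamma.
$$
Multiplying all of these variables by one independent random sign, we may assume that they have mean zero. Let $\bar{\xi}$ and $\bar{\zeta}$ denote their averages over the $d$ outcomes, and form the probability vectors
$$
f_i' := \frac{1}{d} \left( 1 + \frac{\xi_i - \bar{\xi}}{2} \right)
\quad\text{and}\quad
g_j' := \frac{1}{d} \left( 1 - \frac{\zeta_j - \bar{\zeta}}{2} \right).
$$
Because the rows and columns of $D$ sum to zero,
\begin{equation} \label{eqn:second}
\Expect[ f_i' g_j' ] = \frac{1}{d^2} - \frac{D_{ij}}{w}
\quad\text{where}\quad
w := 4 d^2 \gamma = 12 \sqrt{d} \, \varepsilon^{3/2} = \frac{2\varepsilon}{3}.
\end{equation}

Mix the models~\eqref{eqn:first} and~\eqref{eqn:second} with weights $1/(1+w)$ and $w/(1+w)$. The matrix $D$ cancels, and we obtain a local model for $P_\eta$ with
$$
\eta = \eta_\star \cdot \frac{1 + \varepsilon}{1 + 2\varepsilon/3}
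	= \eta_\star \left( 1 + \frac{1}{972 \, d + 2} \right)
	\geq \eta_\star \left( 1 + \frac{1}{1000 \, d} \right).
$$
Mixing with the separable state $\sigma_d$ covers every smaller visibility.
\end{proof}

\end{document}
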